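\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reg}[1]{^{\uparrow #1}}

\title{A short proof that covering regular trees is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ covers a graph $H$ if it admits a locally bijective homomorphism
to $H$. For a fixed graph $H$, deciding this is the \textsc{$H$-Cover} problem.
Bok, Fiala, Jedličková and Kratochvíl proved that the problem is NP-complete,
even for simple inputs, whenever $H$ is a tree made $d$-regular by adding
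semi-edges and $d\ge 3$. Their proof uses four reductions, chosen according to
the degree and the shape of the tree.

We give one short, self-contained reduction from graph coloring that works for
every $d\ge 3$ and every tree with at least two vertices. The remaining
one-vertex case is the classical edge-coloring problem. Our instances consist
of copies of a single fixed graph, joined by exchanging the ends of pairs of
edges. They are bipartite, so the proof also applies when loops are added to
the tree.
\end{abstract}

\section{Introduction}\label{sec:intro}

A covering projection is a graph homomorphism that maps the edges at each
vertex bijectively to the edges at its image. It is the combinatorial form of
a covering map between topological spaces. In computer science it is used to
describe networks that local computation cannot tell apart~\cite{Ang80}.
Bodlaender~\cite{Bod89} studied the complexity of recognizing covers when both
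graphs are given. Abello, Fellows and Stillwell~\cite{AFS91} fixed the target
graph $H$ and asked for which $H$ the following problem is tractable.

\begin{center}
\begin{tabular}{rl}
\textsc{Problem:} & \textsc{$H$-Cover}\\
\textsc{Input:} & A graph $G$.\\
\textsc{Question:} & Is there a covering projection from $G$ to $H$?
\end{tabular}
\end{center}

Kratochvíl, Proskurowski and Telle~\cite{KPT97} and Fiala~\cite{Fia00}
established NP-completeness for connected simple regular targets of degree at
least three. Targets with \emph{semi-edges}, that is, edges with only one end,
came later. Bok et al.~\cite{BFHJK21} classified those with at most two
vertices, and the list version for regular targets was studied
in~\cite{BFJKR24}. The Strong Dichotomy Conjecture (see~\cite{BFJKR24})
predicts that each problem \textsc{$H$-Cover} either has a polynomial-time
algorithm or is NP-complete already on simple inputs. Bok, Fiala, Jedličková
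and Kratochvíl~\cite{BFJK25} confirmed it for regular trees. Very recently,
Klavík, Klavíková and Kratochvíl~\cite{KKK26} proved it for all connected
targets without semi-edges.

\subsection*{Our result and motivation}

Let $T$ be a simple tree of maximum degree $\Delta$ and let $d\ge\Delta$. The
\emph{regular tree} $T\reg d$ arises from $T$ by attaching $d-\deg_T z$
semi-edges to every vertex $z$. We give a new proof of the main theorem
of~\cite{BFJK25}.

\begin{theorem}\label{thm:main}
Let $T$ be a simple tree of maximum degree $\Delta$ and let
$d\ge\max\{\Delta,3\}$. Then \textsc{$T\reg d$-Cover} is NP-complete, and it
remains so on simple input graphs.
\end{theorem}

We know of two earlier routes to this theorem. The original proof treats
$d\ge4$, cubic trees with a branching vertex, and cubic paths separately. Paths
need two reductions, depending on the divisors of their order. The proof also
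imports the two-vertex case from~\cite{BFHJK21}, gadget lemmas
from~\cite{BFJKR24}, and the hardness of homomorphisms to odd
cycles~\cite{HN90}.

The second route, for trees with at least two vertices, applies Theorems~1.3
and~7.8 of~\cite{KKK26} to the bipartite double cover $T\reg d\times K_2$ and
transfers the result to $T\reg d$ as in~\cite{FK02}. That argument is built for
far more general targets. Its stages are multicovers, completion of partial
covers, split gadgets, equality wires, the reduction itself, and the passage to
simple inputs.

Our proof consists of two short lemmas and one construction, which is the same
for all trees with at least two vertices. We take copies of a fixed graph $M$
and repeatedly cut two edges and rejoin their ends. There are two ways to
rejoin them. One makes two chosen vertices adjacent, and the other is used to
force equal images. The resulting graph is automatically simple and regular, so
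it needs no later completion or repair. We work with $T\reg d$ directly and use
neither partial covers nor any earlier theorem on covers.

Several ingredients are inherited. The graph $M$ is a \emph{multicover}.
Multicovers, and the idea of using them with one vertex cut out, are due
to~\cite{KPT97} and were extended to multigraphs in~\cite{BFJKR24}. The product
construction behind them goes back to Angluin and Gardiner~\cite{AG81}. Our
Lemmas~\ref{lem:multi} and~\ref{lem:equal} are versions, for targets with
semi-edges, of Propositions~1 and~2(b) of~\cite{BFJKR24}. The second is proved
there by counting preimages and using divisibility, as it is here, but we
replace the analysis of levels and cuts by a sum of squares. Our two ways of
rejoining edges play the roles that partial completion and equality wires play
in~\cite{KKK26}. The contribution of this note is the simplified proof.

Section~\ref{sec:prelim} describes covers of regular trees in terms of
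edge-colorings. Section~\ref{sec:multi} proves the two lemmas, and
Section~\ref{sec:reduction} contains the reduction.
Section~\ref{sec:concl} extends the result to trees with loops.

\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$. Graphs are finite and undirected, and $V_G$ is
the vertex set of $G$. The \emph{links} of a graph are its edges, loops and
semi-edges. A loop adds two to the degree of its vertex and a semi-edge adds
one. A graph is \emph{simple} if it has no loops, semi-edges or parallel edges.

\begin{definition}
A \emph{covering projection} from $G$ to $H$ is a map $f$ that sends vertices
to vertices and links to links so that
\begin{itemize}
\item the preimage of an edge $xy$ is a perfect matching between $f^{-1}(x)$
and $f^{-1}(y)$;
\item the preimage of a loop at $x$ consists of disjoint cycles spanning
$f^{-1}(x)$;
\item the preimage of a semi-edge at $x$ consists of disjoint edges and
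semi-edges spanning $f^{-1}(x)$.
\end{itemize}
\end{definition}

Such a map can be verified in polynomial time, so \textsc{$H$-Cover} is in NP.
The only results we use without proof are the following classical ones.

\begin{proposition}\label{prop:classical}
For every fixed $d\ge3$, it is NP-complete to decide
\begin{enumerate}
\item[(i)] whether a simple graph has a proper vertex coloring with $d$ colors
(\cite{GJS76} for $d=3$; for larger $d$, join the input to $K_{d-3}$);
\item[(ii)] whether a simple $d$-regular graph has a proper edge-coloring with
$d$ colors~\cite{Hol81,LG83}.
\end{enumerate}
\end{proposition}

Fix $T$ and $d$ as in Theorem~\ref{thm:main}, and put $H=T\reg d$ and
$n=|V_T|$. Color the edges of $T$ properly with colors from $[d]$, proceeding
greedily from a root. At each vertex, give the missing colors to the
semi-edges. Now every vertex $z$ meets exactly one link of each color $i$. Let
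$\sigma_i(z)$ be the other end of this link, with $\sigma_i(z)=z$ if it is a
semi-edge. Each $\sigma_i$ is an involution of $V_T$.

\begin{observation}\label{obs:pair}
A covering projection from a simple $d$-regular graph $G$ to $H$ is the same as
a pair $(f,c)$, where $f\colon V_G\to V_T$, $c$ is a proper edge-coloring of
$G$ with colors from $[d]$, and
\begin{equation}\label{eq:cover}
f(v)=\sigma_{c(uv)}(f(u))\qquad\text{for every edge $uv$ of $G$.}
\end{equation}
\end{observation}

\begin{proof}
Given a covering projection, give each edge the color of its image. The $d$
edges at a vertex go to the $d$ links at its image, so the coloring is proper
and~\eqref{eq:cover} holds. Conversely, given $(f,c)$, send $uv$ to the link of
color $c(uv)$ at $f(u)$. By~\eqref{eq:cover}, this is also the link of that
color at $f(v)$. Each vertex of $G$ meets each color exactly once, so the
preimage of every link is a matching of the required kind.
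\end{proof}

For $n=1$, condition~\eqref{eq:cover} always holds, and Theorem~\ref{thm:main}
is just Proposition~\ref{prop:classical}(ii). \emph{From now on we assume
$n\ge2$.}

\begin{observation}\label{obs:tree}
The following hold for every $z\in V_T$.
\begin{enumerate}
\item[(a)] If $\sigma_i(z)=\sigma_j(z)$ and $i\ne j$, then $\sigma_i(z)=z$.
\item[(b)] The vertices $\sigma_1(z),\dots,\sigma_d(z)$ are not all equal.
\item[(c)] Every vertex can be reached from $z$ in an even number of steps,
where a step applies one of the maps $\sigma_i$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) holds because $T$ has no parallel edges. Part (b) follows from (a),
since $z$ has a neighbor in $T$. For (c), walk through a leaf of $T$ and, if
the parity is wrong, take one extra step along a semi-edge at that leaf.
\end{proof}

\section{Multicovers of regular trees}\label{sec:multi}

We first build a graph that covers $H$ with any prescribed behavior at one
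vertex.

\begin{lemma}\label{lem:multi}
There is a simple $d$-regular bipartite graph $M$, whose two classes have equal
size divisible by $n$, with a vertex $w$ and incident edges $e_1,\dots,e_d$,
such that the following holds. For every $z\in V_T$ and every permutation $\pi$
of $[d]$, some covering projection $(f,c)$ from $M$ to $H$ has $f(w)=z$ and
$c(e_i)=\pi(i)$ for all $i$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all such pairs $(z,\pi)$. The vertices of $M$ are
the pairs $(s,\varepsilon)$ with $s\colon\Omega\to V_T$ and
$\varepsilon\in\{0,1\}^d$. For each $i\in[d]$, join $(s,\varepsilon)$ by an
\emph{$i$-edge} to the vertex obtained by flipping the bit $\varepsilon_i$ and
applying $\sigma_{\pi(i)}$ to the entry $s(z,\pi)$, for every
$(z,\pi)\in\Omega$. This operation is an involution, and different $i$ flip
different bits, so $M$ is simple and $d$-regular. The parity of
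$\sum_i\varepsilon_i$ gives a bipartition into classes of size
$2^{d-1}n^{|\Omega|}$.

Let $w=(s_0,0)$, where $s_0(z,\pi)=z$, and let $e_i$ be the $i$-edge at $w$.
Given $(z,\pi)$, map each vertex $(s,\varepsilon)$ to $s(z,\pi)$ and give each
$i$-edge the color $\pi(i)$. Then~\eqref{eq:cover} holds by construction.
\end{proof}

Fix such $M$ and $w$. The next lemma says that $M-w$ forces its outside
neighbors to have a common image.

\begin{lemma}\label{lem:equal}
Let $G$ be a simple $d$-regular graph that contains $M-w$ as an induced
subgraph, and let $(f,c)$ be a covering projection from $G$ to $H$. Then $f$ is
constant on the vertices outside $M-w$ that have a neighbor in $M-w$.
\end{lemma}

\begin{proof}
Let $A\cup\{w\}$ and $B$ be the classes of $M$, where $w\notin A$. Thus
$|B|=|A|+1$, and all edges of $G$ at $A$ lead to $B$. The edges of color $i$
therefore match $A$ with all but one vertex of $B$, and exactly one edge of
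color $i$ leaves $M-w$. Let $z_i$ be the image of its outer end. We must show
that $z_1=\dots=z_d$.

Let $a(z)$ and $b(z)$ be the numbers of vertices of $A$ and of $B$ that are
mapped to $z$. By~\eqref{eq:cover}, the matching of color $i$ gives
\begin{equation}\label{eq:count}
b(\sigma_i(z))=
\begin{cases}
a(z)+1 & \text{if } z=z_i,\\
a(z) & \text{otherwise.}
\end{cases}
\end{equation}
Square this and sum over $z$. Since $\sigma_i$ is a permutation, we obtain
\[
\sum_z b(z)^2=\sum_z a(z)^2+2a(z_i)+1 .
\]
Hence the number $t=a(z_i)$ does not depend on $i$.

By~\eqref{eq:count}, the values $b(\sigma_i(z))$ and $b(\sigma_j(z))$ are
consequently either equal, or they are $t$ and $t+1$. In other words, two steps
in $H$ either preserve $b$ or change it between $t$ and $t+1$. If $b$ were not
constant, then by Observation~\ref{obs:tree}(c) its values would be exactly $t$
and $t+1$. This would give $tn<|B|<(t+1)n$, although $n$ divides $|B|$. So $b$
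is constant, and~\eqref{eq:count} shows that every $z_i$ is the unique vertex
at which $a$ is smaller than this constant.
\end{proof}

\section{Trees with at least two vertices}\label{sec:reduction}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:bip}
If $T$ has at least two vertices and $d\ge\max\{\Delta,3\}$, then
\textsc{$T\reg d$-Cover} is NP-complete on simple bipartite input graphs.
\end{theorem}

\begin{proof}
We reduce from vertex coloring with $d$ colors. Given a simple graph $F$, we
first write down a diagram $P$ with solid and dashed edges, and then turn $P$
into the instance $G$.

\medskip\noindent
\emph{The diagram.} We use a label $(v,k)$ for every $v\in V_F$ and $k\in[d]$,
and two further labels $\alpha$ and $\beta$. Take the following disjoint stars
with solid edges. We call their pendant vertices \emph{tips}.
\begin{itemize}
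\item One \emph{anchor star}. Its center is labeled $\alpha$, and it has $d-1$
tips, all labeled $\beta$.
\item A \emph{vertex star} for every $v\in V_F$. Its center is unlabeled, and
it has $d$ tips, labeled $(v,1),\dots,(v,d)$.
\item An \emph{edge star} for every edge $uv$ of $F$ and every $k\in[d]$. Its
center is labeled $\alpha$, and it has two tips, labeled $(u,k)$ and $(v,k)$.
\end{itemize}
The anchor star will force $\alpha$ onto a leaf of $T$. The vertex stars will
then say that each vertex of $F$ has a color, and the edge stars that adjacent
vertices do not share one.

Next we tie equal labels together. For each label, list the vertices
$r_1,\dots,r_\ell$ that carry it. Add a new dashed path
$h_1g_1h_2g_2\dots g_{\ell-1}h_\ell$ and the dashed edges
$r_1h_1,\dots,r_\ell h_\ell$. This completes $P$. Every labeled vertex has at
most $d-1$ solid edges and $d\ge3$, so $P$ is a simple graph of maximum degree
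at most $d$.

\medskip\noindent
\emph{The instance.} For every vertex $p$ of $P$ take a separate copy $M_p$ of
$M$, with $p$ in the role of $w$. For every edge $pq$ of $P$, reserve an edge
$pp'$ of $M_p$ and an edge $qq'$ of $M_q$, never reserving an edge twice.
Replace these two edges by
\[
pq \text{ and } p'q' \quad\text{if $pq$ is solid},
\qquad\qquad
pq' \text{ and } p'q \quad\text{if $pq$ is dashed}.
\]
The resulting graph $G$ is simple and $d$-regular. It contains every solid edge
of $P$, and it contains every $M_p-p$ as an induced subgraph. As $M$ is fixed,
$G$ can be built in polynomial time.

To see that $G$ is bipartite, put the centers of all stars and the dashed path
of $\alpha$ on the left, and all other vertices of $P$ on the right. Solid
edges then join opposite sides, and dashed edges stay on one side. Extend the
side of each $p$ to a bipartition of $M_p$. In both kinds of replacement, the
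new edges join left to right.

\medskip\noindent
\emph{Claim 1. If $G$ covers $H$, then $F$ is $d$-colorable.}

\smallskip\noindent
\emph{Proof of Claim 1.} Let $(f,c)$ be a covering projection. If $pq$ is
dashed, then $q$ has the neighbor $p'$ in $M_p-p$. By Lemma~\ref{lem:equal},
all dashed neighbors of $p$ thus have the same image. Taking $p=h_j$ shows that
$r_j$, $g_{j-1}$ and $g_j$ have the same image, whenever these vertices exist.
So all vertices with a given label have the same image, which we call the
\emph{value} of the label. Let $x$ be the value of $\alpha$.

The anchor star shows that $\sigma_i(x)$ is the value of $\beta$ for
$d-1\ge2$ colors $i$. By Observation~\ref{obs:tree}(a), $\sigma_i(x)=x$ for all
these colors. The two edges of an edge star have different colors, so at least
one of its tips is mapped to $x$.

The $d$ edges of the vertex star of $v$ use all colors. By
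Observation~\ref{obs:tree}(b), its tips are not all mapped to $x$. Choose
$\kappa(v)\in[d]$ so that the value of $(v,\kappa(v))$ is not $x$. If an edge
$uv$ of $F$ had $\kappa(u)=\kappa(v)=k$, then neither tip of the edge star of
$uv$ and $k$ would be mapped to $x$. Hence $\kappa$ is a proper coloring.

\medskip\noindent
\emph{Claim 2. If $F$ is $d$-colorable, then $G$ covers $H$.}

\smallskip\noindent
\emph{Proof of Claim 2.} Let $\kappa$ be a proper coloring of $F$, let $x$ be a
leaf of $T$, and let $y$ be its neighbor. For every $v\in V_F$, set $\phi=y$ on
the vertices labeled $(v,\kappa(v))$ and on the dashed path of this label. Set
$\phi=x$ on the rest of $P$. The ends of each dashed edge receive the same
value.

Every star has its center at $x$, at most one tip at $y$, and at most $d-1$
tips at $x$. The links at $x$ are the edge $xy$ and $d-1$ semi-edges. We can
therefore give the edges of each star distinct colors $\gamma(pq)\in[d]$ with
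$\phi(q)=\sigma_{\gamma(pq)}(\phi(p))$.

Extend $\gamma$ greedily to a proper edge-coloring of $P$. First color the
edges $r_jh_j$, each of which meets at most $d-1$ solid edges. Then color each
dashed path from one end to the other. Each of its edges meets at most two
edges colored earlier, and $d\ge3$.

By Lemma~\ref{lem:multi}, each $M_p$ has a covering projection to $H$ that maps
$p$ to $\phi(p)$ and, for every edge $pq$ of $P$, gives the edge reserved for
$pq$ the color $\gamma(pq)$. Let $(f,c)$ be the union of these projections.
Consider an edge $pq$ of $P$ with $\gamma(pq)=i$. Give both of its replacement
edges the color $i$, which keeps the coloring proper. We have
\[
f(p')=\sigma_i(f(p))\qquad\text{and}\qquad f(q')=\sigma_i(f(q)).
\]
If $pq$ is solid, then $f(q)=\sigma_i(f(p))$, and hence
$f(q')=f(p)=\sigma_i(f(p'))$. If $pq$ is dashed, then $f(p)=f(q)$, and hence
$f(q')=\sigma_i(f(p))$ and $f(p')=\sigma_i(f(q))$. In either case both new
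edges satisfy~\eqref{eq:cover}, so $G$ covers $H$.

\medskip
The two claims and Proposition~\ref{prop:classical}(i) prove the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

It was conjectured in~\cite{BFJK25} that, for $\Delta\ge3$, hardness persists
when the tree is made regular with loops as well as semi-edges. This can be
deduced from~\cite{KKK26} through the bipartite double cover. It also follows
at once from Theorem~\ref{thm:bip}, because our instances are bipartite.

\begin{corollary}
Let $d\ge3$, and let $H'$ be a $d$-regular graph obtained by adding loops and
semi-edges to a simple tree $T$ with at least two vertices. Then
\textsc{$H'$-Cover} is NP-complete on simple bipartite input graphs.
\end{corollary}

\begin{proof}
Replacing each loop of $H'$ by two semi-edges gives $T\reg d$. Two
edge-disjoint perfect matchings on a vertex set form disjoint cycles spanning
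that set. Conversely, in a bipartite graph such cycles split into two perfect
matchings. So a simple bipartite graph covers $H'$ if and only if it covers
$T\reg d$.
\end{proof}

The price of the uniform construction is the size of $M$, which has
$2^dn^{n\cdot d!}$ vertices. This is a constant for each target, but the
gadgets of~\cite{BFJK25} for paths and for $d\ge4$ are much smaller. We do not
know whether, for fixed $d$, a graph as in Lemma~\ref{lem:multi} can always be
chosen with size polynomial in $n$.

\end{document}
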